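\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Main}{Theorem}
\newtheorem{Prop}{Proposition}[subsection]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}
\newtheorem{Question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{On measures of maximal entropy for cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a one-dimensional cellular automaton which has no measure of maximal entropy. It is an automorphism of a full shift, it is topologically mixing, and its topological entropy is $\log 1024$. We then show that the situation changes if only shift-invariant measures are allowed. For every one-dimensional cellular automaton, entropy attains its maximum on this smaller set of measures. The maximum is at least one half of the topological entropy, and the constant one half is optimal.
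\end{abstract}

\tableofcontents

\section*{Introduction}

Let $A$ be a finite set and let $\sigma$ be the shift on $A^\Z$, $(\sigma x)_i=x_{i+1}$. A \emph{cellular automaton} is a continuous map $F\colon A^\Z\to A^\Z$ commuting with $\sigma$. Equivalently \cite{He}, there is $r\geq1$, called a \emph{radius} of $F$, such that $(Fx)_i$ is a fixed function of $x_{i-r},\dots,x_{i+r}$. If $F$ is bijective, it is called \emph{reversible}. The topological entropy $h_{top}(F)$ is finite, and by the variational principle
$$
h_{top}(F)=\sup\{h_\mu(F):\mu\in\cm(F)\},
$$
where $\cm(F)$ is the set of $F$-invariant Borel probability measures. A measure realizing this supremum is a \emph{measure of maximal entropy}. We consider the following problem: does every cellular automaton have one?

Such measures exist for expansive and, more generally, asymptotically $h$-expansive systems \cite{Mi2}, and for $C^\infty$ maps of compact manifolds \cite{Ne}. They may fail to exist in finite smoothness. This was shown by Misiurewicz \cite{Mi1}, then by Ruette \cite{Ru} for mixing interval maps and by Buzzi \cite{Bu} for surface diffeomorphisms. For cellular automata, measures of maximal entropy have been studied in special classes, such as expansive or permutative automata, see \cite{Bl-Ma} and the survey \cite{Pi}. A general automaton is not expansive, and its entropy cannot even be computed from the local rule \cite{Hu-Ka-Cu}. To the best of our knowledge, the existence problem has remained open. We answer it in the negative, already for reversible mixing automata.

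\begin{Main}\label{main}
There is a finite set $A$ and a reversible, topologically mixing cellular automaton $F\colon A^\Z\to A^\Z$ such that
$$
h_{top}(F)=\log 1024\quad\text{and}\quad h_\mu(F)<\log1024\ \text{ for every }\mu\in\cm(F).
$$
\end{Main}

The automaton is defined in Section~\ref{sec1}. Up to conjugacy, it is a skew product
$$
(\omega,y)\mapsto(\sigma\omega,\sigma^{s(\omega_0)}\Phi y),
$$
in which a random walk moves a scenery $y$, while the scenery itself evolves under an auxiliary automaton $\Phi$. The closest earlier work known to us concerns the case $\Phi=\mathrm{id}$. This case includes the $T,T^{-1}$ transformation \cite{Ka}, and measures of maximal entropy for such skew products were described by Marcus and Newhouse \cite{Ma-Ne}. We choose $\Phi$ so that its entropy is twice as large as the entropy that any shift-invariant measure can carry. A related jump, in directional entropy \cite{Mil}, was found by Smillie \cite{Sm}. The extra entropy of $\Phi$ is available when the walk is confined to a bounded interval. Confined walks have entropy arbitrarily close to that of the free walk, but for the free walk the extra entropy is lost. This resembles the loss of the maximal measure for countable Markov shifts which are not positive recurrent \cite{Gu}. The proof is given in Section~\ref{sec2}.

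In the ergodic theory of cellular automata one often works with the set $\cm(F,\sigma)$ of measures invariant under both $F$ and $\sigma$. In Section~\ref{sec3}, we solve the existence problem for this set as well. Here the answer is positive.

\begin{Main}\label{second}
For each cellular automaton $F\colon A^\Z\to A^\Z$, the function $\mu\mapsto h_\mu(F)$ is upper semicontinuous on $\cm(F,\sigma)$. In particular, it attains its maximum there. Moreover,
$$
\max\{h_\mu(F):\mu\in\cm(F,\sigma)\}\geq\tfrac12\,h_{top}(F),
$$
and equality holds for some reversible automaton of positive entropy.
\end{Main}

\section{A mixing automaton of skew product type}\label{sec1}

\subsection{Basic facts}\label{basic}

We write $\sigma$ for the shift over any alphabet. Intervals are intervals of integers, and logarithms are natural. The following standard properties of entropy will be used, see \cite{Wa}.
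\begin{itemize}
\item The entropy of a measure is the average of the entropies of its ergodic components.
\item For a finite clopen partition $P$, the function $\mu\mapsto h_\mu(F,P)$ is affine and upper semicontinuous.
\item The uniform Bernoulli measure is the only measure of maximal entropy of a full shift.
\end{itemize}

Let $C$ and $B$ be finite sets, $\Omega:=C^\Z$ and $Y:=B^\Z$. Let $G$ be a homeomorphism of $\Omega\times Y$ which acts on the first coordinate as $\sigma$. Denote by $\cb_\Omega$ the $\sigma$-algebra generated by the first coordinate, and by $Q_k$ the partition according to $y|_{[-k,k]}$. If $\mu\in\cm(G)$ has marginal $\nu$ on $\Omega$, the Abramov--Rokhlin formula \cite{Ab-Ro} reads
\begin{equation}\label{AR}
h_\mu(G)=h_\nu(\sigma)+\lim_{k\to\infty}\eta_k,
\quad
\eta_k:=\lim_{T\to\infty}\frac1T H_\mu\Big(\bigvee_{t=0}^{T-1}G^{-t}Q_k\,\Big|\,\cb_\Omega\Big).
\end{equation}
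Since $G^{-1}\cb_\Omega=\cb_\Omega$, the chain rule gives
\begin{equation}\label{onestep}
\eta_k\leq H_\mu(G^{-1}Q_k\mid Q_k\vee\cb_\Omega).
\end{equation}
We will estimate conditional entropies by counting. If the conditioning data leave at most $n$ possible atoms of a partition, where $n$ is a function of these data, then the conditional entropy is at most $\int\log n\,d\mu$.

\subsection{The fibre automaton}

From now on, $B:=\{-1,1\}\times\F_2\times\F_2$, so $|B|=8$. For $y\in Y$, we write $y_m=(o_m,a_m,b_m)$ and call $o_m$ the \emph{arrow} at $m$. Define $\Phi\colon Y\to Y$ by
\begin{equation}\label{Phi}
(\Phi y)_m:=(o_m,\ b_m,\ a_m+b_{m+o_m}).
\end{equation}
The arrows never change, and each site reads one bit from the neighbour at which its arrow points. This is a second-order rule in the sense of \cite{To-Ma}. It has radius $1$ and it is reversible, with
$$
(\Phi^{-1}y)_m=(o_m,\ b_m+a_{m+o_m},\ a_m).
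$$
The next lemma follows directly from~\eqref{Phi}.

\begin{Lemma}\label{local}
Let $I=[l,m]$ with $l<m$.
\begin{enumerate}[(i)]
\item The block $(\Phi y)|_I$ is determined by $y|_I$ and the two bits $b_{l-1}$, $b_{m+1}$.
\item The bit $b_{l-1}$ affects only $(\Phi y)_l$ within this block, and only if $o_l=-1$. The bit $b_{m+1}$ affects only $(\Phi y)_m$ within this block, and only if $o_m=1$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{fibrelower}
We have $h_{top}(\Phi)\geq\log4$.
\end{Lemma}
\begin{proof}
Fix the arrows by setting $o_m=1$ for $m\geq0$ and $o_m=-1$ for $m<0$. Let $u^t_m$ be the third component of $(\Phi^ty)_m$ for $t\geq0$, and put $u^{-1}_m:=a_m$. For $m\geq0$ and $t\geq0$, we have $u^{t+1}_m=u^{t-1}_m+u^t_{m+1}$. By induction on $t$,
$$
u^t_m=b_{m+t}+(\text{a function of }a_j,b_j,\ m\leq j<m+t).
$$
Hence, by choosing $b_0,b_1,\dots,b_{T-1}$ one after another, we can prescribe $u^0_0,\dots,u_0^{T-1}$ arbitrarily. In the same way, using only negative coordinates, we can prescribe $u^0_{-1},\dots,u_{-1}^{T-1}$. So the sequence $((\Phi^ty)|_{[-1,0]})_{0\leq t<T}$ takes at least $4^T$ values.
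\end{proof}

\subsection{The skew product}

Let $C$ be a set of $256$ symbols, two of which are denoted by $+$ and $-$. Put
$$
s(+):=2,\qquad s(-):=-2,\qquad s(c):=0\ \text{ for the other }254\text{ symbols}.
$$
Our example is the homeomorphism
\begin{equation}\label{G}
G\colon\Omega\times Y\to\Omega\times Y,\qquad G(\omega,y):=(\sigma\omega,\ \sigma^{s(\omega_0)}\Phi y).
\end{equation}
Let $X_t=X_t(\omega)$, $t\in\Z$, be defined by $X_0=0$ and $X_{t+1}-X_t=s(\omega_t)$. Since $\Phi$ commutes with $\sigma$,
\begin{equation}\label{iter}
G^t(\omega,y)=(\sigma^t\omega,\ \sigma^{X_t}\Phi^ty)\quad\text{for all }t\in\Z.
\end{equation}

The map $G$ does not commute with $\sigma\times\sigma$. It does commute with another map, which is conjugate to a full shift. The coding used below, by blocks of variable length, is of a kind familiar from the study of automorphism groups, cf.\ \cite{Bo-Li-Ru}.

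\begin{Lemma}\label{isCA}
The map $G$ is topologically conjugate to a reversible cellular automaton.
\end{Lemma}
\begin{proof}
Let $A$ be the set of pairs $(c,w)$, where $c\in C$ and $w$ is a word over $B$ of length $s(c)+3\in\{1,3,5\}$. Define $\Theta\colon A^\Z\to\Omega\times Y$ by
$$
\Theta\big((\omega_i,w_i)_{i\in\Z}\big):=(\omega,\ \dots w_{-1}w_0w_1\dots),
$$
where the first letter of $w_0$ is placed at the coordinate $0$. This map is continuous. It is also bijective, because $\omega$ tells us how to cut $y$ into the words $w_i$. Hence $\Theta$ is a homeomorphism. It carries the shift on $A^\Z$ to the map
$$
\tau(\omega,y):=(\sigma\omega,\ \sigma^{s(\omega_0)+3}y).
$$
Now $G=\tau\circ(\mathrm{id}\times\sigma^{-3}\Phi)$, and both factors commute with $\tau$. Therefore $F:=\Theta^{-1}G\Theta$ is a homeomorphism of $A^\Z$ commuting with the shift.
\end{proof}

\begin{Lemma}\label{mixing}
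The map $G$ is topologically mixing.
\end{Lemma}
\begin{proof}
Let $U$ and $V$ be the sets of points which agree on $[-k,k]$, in both coordinates, with $(\omega',y')$ and $(\omega'',y'')$ respectively. Take $T>10k+4$. Choose $\omega$ which agrees with $\omega'$ on $[-k,k]$, such that $\sigma^T\omega$ agrees with $\omega''$ on $[-k,k]$, and such that $\omega_t=+$ for $k<t<T-k$. At most $2k+1$ of the first $T$ steps differ from $2$, so
$$
X_T\geq 2T-4(2k+1).
$$
Put $z:=\Phi^{-T}\sigma^{-X_T}y''$. As $\Phi$ has radius $1$, the block $(\sigma^{X_T}\Phi^Ty)|_{[-k,k]}$ depends only on $y|_J$, where
$$
J:=[X_T-k-T,\ X_T+k+T].
$$
We have $\min J\geq T-9k-4>k$. So there is $y$ which agrees with $y'$ on $[-k,k]$ and with $z$ on $J$. Then $(\omega,y)\in U$ and, by~\eqref{iter}, $G^T(\omega,y)\in V$.
\end{proof}

\section{Absence of measures of maximal entropy}\label{sec2}

\subsection{Outline of the proof}

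By Lemmas~\ref{isCA} and~\ref{mixing}, it remains to study the entropy of $G$. Given $\mu\in\cm(G)$, we always denote by $\nu$ its marginal on $\Omega$. Let $\lambda$ be the uniform Bernoulli measure on $\Omega$. We attach to $\mu$ the \emph{drift}
$$
v(\mu):=\int s(\omega_0)\,d\nu(\omega)
$$
and the numbers
\begin{equation}\label{pk}
p_k(\mu):=\mu(o_{-k}=-1)+\mu(o_k=1)=1+\tfrac12\big(\E_\mu o_k-\E_\mu o_{-k}\big),\quad k\geq1.
\end{equation}
Thus $p_k(\mu)$ is the expected number of endpoints of $[-k,k]$ whose arrows point out of this interval. The proof has three steps:
\begin{itemize}
\item walks confined to a bounded interval give $h_{top}(G)\geq\log256+\log4$;
\item if $\mu$ is ergodic and $v(\mu)=0$, then $h_\mu(G)\leq h_\nu(\sigma)+\log4$, which is smaller than $\log1024$ unless $\nu=\lambda$;
\item if $\mu$ is ergodic and either $v(\mu)\neq0$ or $\nu=\lambda$, then $\liminf_kp_k(\mu)\leq1$, and this forces $h_\mu(G)\leq\log1020$.
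\end{itemize}

\subsection{Toy model: a scenery which does not move}

We first look at $\Phi$ alone. This shows where the numbers $p_k$ come from, and it will be needed again in Section~\ref{sec3}. For $\kappa\in\cm(\Phi)$, define $p_k(\kappa)$ by~\eqref{pk}.

\begin{Prop}\label{toy}
We have $h_{top}(\Phi)=\log4$, while $h_\kappa(\Phi)\leq\log2$ for each $\kappa\in\cm(\Phi,\sigma)$.
\end{Prop}
\begin{proof}
Regard $Q_k$ as a partition of $Y$. By Lemma~\ref{local}, given $y|_{[-k,k]}$, the number of possible blocks $(\Phi y)|_{[-k,k]}$ is at most
\begin{equation}\label{count}
2^{\one\{o_{-k}=-1\}+\one\{o_k=1\}}.
\end{equation}
So, for each $\kappa\in\cm(\Phi)$,
$$
h_\kappa(\Phi,Q_k)\leq H_\kappa(\Phi^{-1}Q_k\mid Q_k)\leq p_k(\kappa)\log2.
$$
We always have $p_k(\kappa)\leq2$, and $p_k(\kappa)=1$ if $\kappa$ is shift-invariant. Now let $k\to\infty$ and use Lemma~\ref{fibrelower}.
\end{proof}

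\subsection{Confined walks}

\begin{Prop}\label{lower}
We have $h_{top}(G)\geq\log1024$.
\end{Prop}
\begin{proof}
Fix $L\geq1$. Let $n_j$ be the number of words $c_1\dots c_L$ over $C$ with $\sum_is(c_i)=j$. Then $n_j=n_{-j}$, and at most $2L+1$ of these numbers are non-zero. Let $W$ be the set of words of length $2L$ whose steps add up to $0$. By the Cauchy--Schwarz inequality,
$$
|W|=\sum_jn_jn_{-j}=\sum_jn_j^2\geq\frac{256^{2L}}{2L+1}.
$$
Let $\Omega_W$ consist of those $\omega$ for which $\omega|_{[2Li,\,2L(i+1)-1]}\in W$ for all $i\in\Z$. On $\Omega_W$ we have $X_{2L}=0$. By~\eqref{iter}, the closed set $\Omega_W\times Y$ is $G^{2L}$-invariant, and $G^{2L}$ acts on it as the direct product of the full shift over $W$ and $\Phi^{2L}$. Using Lemma~\ref{fibrelower}, we get
$$
h_{top}(G)\geq\frac{\log|W|}{2L}+h_{top}(\Phi)\geq\log256-\frac{\log(2L+1)}{2L}+\log4.
$$
Let $L\to\infty$.
\end{proof}

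\subsection{Two upper bounds}

\begin{Lemma}\label{zerodrift}
If $\mu\in\cm(G)$ is ergodic and $v(\mu)=0$, then
$$
h_\mu(G)\leq h_\nu(\sigma)+\log4.
$$
\end{Lemma}
\begin{proof}
Fix $k,T\geq1$ and $\omega\in\Omega$. Put $R_T:=\max_{0\leq t\leq T}|X_t|$ and
$$
I:=[-R_T-k,\ R_T+k].
$$
By~\eqref{iter}, the atom of $\bigvee_{t=0}^{T-1}G^{-t}Q_k$ containing $(\omega,y)$ is determined by the blocks $(\Phi^ty)|_I$, $0\leq t<T$. By Lemma~\ref{local}~(i) and induction, these blocks are determined by $y|_I$ together with two bits for each $t<T$. So there are at most $8^{|I|}4^T$ possibilities, and
$$
\frac1TH_\mu\Big(\bigvee_{t=0}^{T-1}G^{-t}Q_k\,\Big|\,\cb_\Omega\Big)\leq\log4+\log 8\int\frac{2R_T+2k+1}{T}\,d\nu.
$$
The ergodic theorem gives $X_t/t\to0$, hence $R_T/T\to0$, $\nu$-almost everywhere. As $R_T/T\leq2$, the integral tends to $0$. Therefore $\eta_k\leq\log4$ for all $k$, and we conclude by~\eqref{AR}.
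\end{proof}

\begin{Lemma}\label{general}
For each $\mu\in\cm(G)$, we have
$$
h_\mu(G)\leq\log510+\log2\cdot\liminf_{k\to\infty}p_k(\mu).
$$
\end{Lemma}
\begin{proof}
Suppose that $\omega$ and $y|_{[-k,k]}$ are given. We count the possible blocks $(\sigma^{s(\omega_0)}\Phi y)|_{[-k,k]}$.

If $s(\omega_0)=0$, their number is at most~\eqref{count}. If $s(\omega_0)=2$, we are counting the blocks $(\Phi y)|_{[-k+2,k+2]}$. By Lemma~\ref{local}, the symbols at positions smaller than $k$ are determined, and there are at most two choices at the position $k$. There are at most eight choices at each of the positions $k+1$ and $k+2$. This gives at most $128$ blocks. The case $s(\omega_0)=-2$ is symmetric. By~\eqref{onestep},
$$
\eta_k\leq p_k(\mu)\log2+\nu(s(\omega_0)\neq0)\log128.
$$
Next, let $\pi_c:=\nu(\omega_0=c)$. Put $w_c:=128$ for $c\in\{+,-\}$ and $w_c:=1$ otherwise. By concavity of the logarithm,
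$$
h_\nu(\sigma)+\nu(s(\omega_0)\neq0)\log128\leq\sum_{c:\,\pi_c>0}\pi_c\log\frac{w_c}{\pi_c}\leq\log\sum_{c\in C}w_c=\log510.
$$
The assertion follows from~\eqref{AR}.
\end{proof}

\subsection{Arrows seen from a walk which is not confined}

Since $\Phi$ does not change the arrows, $G$ acts on the pair $(\omega,o)$ by
\begin{equation}\label{arrows}
(\omega,o)\mapsto(\sigma\omega,\ \sigma^{s(\omega_0)}o).
\end{equation}
We show that, in the two remaining cases, the arrows have the same mean on the left and on the right.

\begin{Lemma}\label{drift}
If $\mu\in\cm(G)$ is ergodic and $v(\mu)\neq0$, then
$$
\liminf_{k\to\infty}p_k(\mu)\leq1.
$$
\end{Lemma}
\begin{proof}
Define $D_o\colon\Z\to\Z$ by $D_o(0)=0$ and $D_o(m+1)-D_o(m)=o_m$. Then
$$
D_o(m+m')=D_o(m)+D_{\sigma^mo}(m').
$$
Let $f(\omega,y):=D_o(s(\omega_0))$, which is a bounded function. By~\eqref{arrows},
$$
D_o(X_{t+1})-D_o(X_t)=f(G^t(\omega,y))\quad\text{for all }t\in\Z.
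$$
Apply the ergodic theorem to $G$ and to $G^{-1}$. For $\mu$-almost every point,
$$
\frac{X_t}{t}\to v(\mu)\quad\text{and}\quad\frac{D_o(X_t)}{t}\to\int f\,d\mu\qquad\text{as }t\to\pm\infty.
$$
Fix such a point. Since $v(\mu)\neq0$, the sequence $(X_t)_{t\in\Z}$ is unbounded from above and from below. Its steps have size at most $2$, so for each $m\in\Z$ there is $t$ with $|X_t-m|\leq1$, and $|t|\to\infty$ as $|m|\to\infty$. The function $D_o$ is $1$-Lipschitz. It follows that
$$
\frac{D_o(m)}{m}\to\theta:=\frac1{v(\mu)}\int f\,d\mu\qquad\text{as }m\to\pm\infty.
$$
In other words, both $\frac1n\sum_{k=1}^no_k$ and $\frac1n\sum_{k=1}^no_{-k}$ tend to $\theta$ almost everywhere. By~\eqref{pk} and bounded convergence, $\frac1n\sum_{k=1}^np_k(\mu)\to1$.
\end{proof}

For the free walk we use a standard argument from the theory of skew products over ergodic cocycles, cf.\ \cite{Le-Le}. It rests on the theorem of Harris and Robbins \cite{Ha-Ro}: for an irreducible recurrent Markov chain on a countable set, the shift on two-sided trajectories is ergodic with respect to the stationary $\sigma$-finite measure.

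\begin{Lemma}\label{free}
If $\mu\in\cm(G)$ and $\nu=\lambda$, then $p_k(\mu)=1$ for all $k\geq1$.
\end{Lemma}
\begin{proof}
For $m\in\Z$, let $g(\omega,m):=\E_\mu(o_m\mid\cb_\Omega)(\omega)$. Since $\mu$ is $G$-invariant and $G^{-1}\cb_\Omega=\cb_\Omega$, it follows from~\eqref{arrows} that
$$
g(\sigma\omega,m)=g(\omega,m+s(\omega_0))\quad\text{for }\lambda\text{-almost every }\omega\text{ and all }m.
$$
Thus $g$ is invariant under the map
$$
\widetilde\sigma(\omega,m):=(\sigma\omega,\ m-s(\omega_0)).
$$
Fix $k\geq1$ and consider $\widetilde\sigma$ on $\Omega\times(k+2\Z)$, equipped with the product of $\lambda$ and the counting measure. The coding $(\omega,m)\mapsto(\omega_t,m-X_t)_{t\in\Z}$ identifies it with the shift on the trajectories of a stationary Markov chain on $C\times(k+2\Z)$. This chain moves from $(c,m)$ to $(c',m-s(c))$ with probability $1/256$ for each $c'\in C$. It is irreducible. It is recurrent, because its second coordinate is a symmetric random walk with bounded steps. By the theorem of Harris and Robbins, $g$ is constant almost everywhere on $\Omega\times(k+2\Z)$. Since $-k\in k+2\Z$, we obtain $\E_\mu o_k=\E_\mu o_{-k}$, and~\eqref{pk} gives $p_k(\mu)=1$.
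\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $F$ be the automaton from Lemma~\ref{isCA}. It is reversible and conjugate to $G$, so it is topologically mixing by Lemma~\ref{mixing}.

Let $\mu\in\cm(G)$ be ergodic. If $v(\mu)\neq0$ or $\nu=\lambda$, then Lemmas~\ref{general}, \ref{drift} and~\ref{free} give
\begin{equation}\label{case1}
h_\mu(G)\leq\log510+\log2=\log1020.
\end{equation}
Otherwise, $v(\mu)=0$ and $\nu\neq\lambda$. Then $h_\nu(\sigma)<\log256$, and Lemma~\ref{zerodrift} gives
\begin{equation}\label{case2}
h_\mu(G)\leq h_\nu(\sigma)+\log4<\log1024.
\end{equation}
So every ergodic measure has entropy smaller than $\log1024$. By the ergodic decomposition, the same holds for every $\mu\in\cm(G)$. The variational principle and Proposition~\ref{lower} now yield $h_{top}(G)=\log1024$. \qed

\begin{Remark}
The proof shows where upper semicontinuity of entropy fails. Let $\mu_n$ be ergodic measures with $h_{\mu_n}(G)\to\log1024$, and let $\nu_n$ be their marginals on $\Omega$. For large $n$ the bound~\eqref{case1} is violated, so~\eqref{case2} applies and $h_{\nu_n}(\sigma)\to\log256$. Hence $\nu_n\to\lambda$. Lemmas~\ref{general} and~\ref{free} do not require ergodicity, so each limit point of $(\mu_n)$ has entropy at most $\log1020$.
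\end{Remark}

Asymptotic $h$-expansiveness implies the existence of a measure of maximal entropy \cite{Mi2}. So does the existence of a principal symbolic extension, i.e.\ of an extension by a subshift which preserves the entropy of every invariant measure, cf.\ \cite{Bo-Fi-Fi}. We thus have the following.

\begin{Cor}
There is a topologically mixing automorphism of a full shift which is not asymptotically $h$-expansive and has no principal symbolic extension.
\end{Cor}

The alphabet in Lemma~\ref{isCA} has $8+254\cdot8^3+8^5=162824$ symbols, and we have not tried to make it small.

\begin{Question}
Is there a reversible, topologically mixing cellular automaton on $\{0,1\}^\Z$ with no measure of maximal entropy?
\end{Question}

\section{Shift-invariant measures}\label{sec3}

\subsection{Entropy of two columns}

Let $F\colon A^\Z\to A^\Z$ be an arbitrary cellular automaton. For a finite set $I\subset\Z$, denote by $P_I$ the partition according to $x|_I$. For each $\mu\in\cm(F)$, we have $h_\mu(F)=\lim_kh_\mu(F,P_{[-k,k]})$.

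Assume that $F$ has radius $1$ and fix $\mu\in\cm(F)$. By passing to the natural extension, we obtain a stationary process $(x^t)_{t\in\Z}$ such that $x^{t+1}=Fx^t$ and $x^0$ has law $\mu$. If $\mu$ is shift-invariant, the law of this process is invariant under the spatial shift as well. Let $\cf_I$ be the $\sigma$-algebra generated by $x^t_i$ with $i\in I$ and $t<0$. Then
$$
h_\mu(F,P_I)=H(x^0|_I\mid\cf_I).
$$
If $I=[l,m]$ and $l<i<m$, then $x^0_i$ is $\cf_I$-measurable. Therefore
\begin{equation}\label{ends}
h_\mu(F,P_{[l,m]})\leq H(x^0_l\mid\cf_{[l,m]})+H(x^0_m\mid\cf_{[l,m]}).
\end{equation}

\begin{Lemma}\label{twocol}
If $F$ has radius $1$ and $\mu\in\cm(F,\sigma)$, then
$$
h_\mu(F)=h_\mu(F,P_{[0,1]}).
$$
\end{Lemma}
\begin{proof}
Let $m\geq2$. The $\sigma$-algebra $\cf_{[0,m]}$ contains $\cf_{[0,1]}$, and $x^0_1$ is measurable with respect to it. Hence
$$
H(x^0_0\mid\cf_{[0,m]})\leq H(x^0_0\mid x^0_1,\cf_{[0,1]}).
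$$
By shift-invariance,
$$
H(x^0_m\mid\cf_{[0,m]})\leq H(x^0_m\mid\cf_{[m-1,m]})=H(x^0_1\mid\cf_{[0,1]}).
$$
We add these inequalities and apply~\eqref{ends} and the chain rule to get
$$
h_\mu(F,P_{[0,m]})\leq H(x^0_0,x^0_1\mid\cf_{[0,1]})=h_\mu(F,P_{[0,1]}).
$$
Since $h_\mu(F,P_{[-k,k]})=h_\mu(F,P_{[0,2k]})$, the result follows.
\end{proof}

\begin{Lemma}\label{half}
If $F$ has radius $1$, then for each $\mu\in\cm(F)$ there is $\mu'\in\cm(F,\sigma)$ with $h_{\mu'}(F)\geq\frac12h_\mu(F)$.
\end{Lemma}
\begin{proof}
Put $\alpha_j:=h_\mu(F,P_{\{j\}})=H(x^0_j\mid\cf_{\{j\}})$. By~\eqref{ends},
$$
h_\mu(F,P_{[-k,k]})\leq\alpha_{-k}+\alpha_k,
$$
so $\liminf_k(\alpha_{-k}+\alpha_k)\geq h_\mu(F)$. The measures
$$
\mu_n:=\frac1{2n}\sum_{k=1}^n\big(\sigma^k_*\mu+\sigma^{-k}_*\mu\big)
$$
are $F$-invariant. By affinity,
$$
h_{\mu_n}(F,P_{\{0\}})=\frac1{2n}\sum_{k=1}^n(\alpha_{-k}+\alpha_k).
$$
Any limit point $\mu'$ of $(\mu_n)$ belongs to $\cm(F,\sigma)$. By upper semicontinuity for the fixed partition $P_{\{0\}}$, we have $h_{\mu'}(F,P_{\{0\}})\geq\frac12h_\mu(F)$.
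\end{proof}

\subsection{Proof of Theorem~\ref{second}}

Let $r$ be a radius of $F$. Grouping the coordinates into blocks of length $r$ turns $F$ into an automaton of radius $1$ over the alphabet $A^r$, and $\sigma^r$ into the shift. By Lemma~\ref{twocol},
$$
h_\mu(F)=h_\mu(F,P_{[0,2r-1]})\quad\text{for all }\mu\in\cm(F,\sigma).
$$
The right-hand side is upper semicontinuous in $\mu$. Since $\cm(F,\sigma)$ is compact and non-empty, the maximum is attained.

Let $\mu\in\cm(F)$. Lemma~\ref{half} provides a measure $\mu'$, invariant under $F$ and $\sigma^r$, with $h_{\mu'}(F)\geq\frac12h_\mu(F)$. The measure $\frac1r\sum_{j=0}^{r-1}\sigma^j_*\mu'$ belongs to $\cm(F,\sigma)$. It has the same entropy as $\mu'$, because $\sigma$ conjugates $F$ with itself. Taking the supremum over $\mu$, we obtain the required inequality. By Proposition~\ref{toy}, it is an equality for the reversible automaton $\Phi$. \qed

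\begin{Remark}
Suppose that $F$ is one-sided, i.e.\ $(Fx)_i$ depends only on $x_i,\dots,x_{i+r}$. After grouping the coordinates, the first term on the right-hand side of~\eqref{ends} vanishes for $l<m$. In the proof of Lemma~\ref{half} we can then average over positive $k$ only, and the factor $\frac12$ disappears. Hence every one-sided automaton has a measure of maximal entropy, and it can be chosen shift-invariant. So any example as in Theorem~\ref{main} has to use neighbours on both sides.
\end{Remark}

\end{document}
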